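\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\rH}{{\mathrm H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}

\title[Obstructions on singular K3 surfaces: a short proof]
{Odd order Brauer--Manin obstructions on singular K3 surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

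\begin{document}

\begin{abstract}
Consider the Kummer surface of a product of two elliptic curves over $\bbQ$
with complex multiplication by the maximal order of a field $K$. Alaa Tawfik
and Newton proved that every non-constant Brauer class of odd prime order
$\ell$ on this surface obstructs weak approximation, provided
$(K,\ell)\neq(\bbQ(\zeta_3),3)$. We give a short proof. The calculations with
individual curves are replaced by a counting argument when $\ell$ splits in
$K$, and by one inequality between valuations when $\ell$ is inert. We also
give a direct proof of their bound on the orders of transcendental classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over $\bbQ$.
A class $\cA$ in the Brauer group $\Br(X)$ can be pulled back along local
points, which gives a map $\ev_{\cA,p}:X(\bbQ_p)\to\Br(\bbQ_p)$ for each
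place $p\leq\infty$. As Manin~\cite{Manin} observed, global reciprocity
confines the rational points of $X$ to the closed set
\[X(\bbA_\bbQ)^{\cA}=\Bigl\{(x_p)_p\in X(\bbA_\bbQ)\ \Big|\
\sum_p\inv_p\ev_{\cA,p}(x_p)=0\Bigr\}.\]
When this set is smaller than $X(\bbA_\bbQ)$, the rational points cannot be
dense in $X(\bbA_\bbQ)$, and $\cA$ is said to obstruct weak approximation.
The classes that die over $\bar\bbQ$ are called algebraic and form a subgroup
$\Br_1(X)$. All other classes are called transcendental.

Kummer surfaces of products of elliptic curves are among the few K3 surfaces
whose transcendental classes are accessible. Skorobogatov and
Zarhin~\cite{SZ} described these classes by means of homomorphisms between
torsion subgroups. Ieronymou and Skorobogatov~\cite{IS,IScorr} applied this
description to curves with complex multiplication (CM) by $\bbZ[i]$, and
Newton~\cite{Newton} applied it to the square of a CM curve. Alaa Tawfik and
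Newton~\cite{ATN} then considered the following setting, which we keep for
the whole paper:
\begin{quote}
$K$ is an imaginary quadratic field, $E$ and $E'$ are elliptic curves over
$\bbQ$ whose geometric endomorphism rings are both $\cO_K$, and
$Y=\Kum(E\times E')$ is the minimal resolution of $(E\times E')/\{\pm1\}$.
\end{quote}
We give new proofs of two of their theorems. The first limits the
transcendental classes that can occur.

\begin{theorem}[{\cite[Theorem~1.1]{ATN}}]\label{thm:orders}
If $n>1$ is the order of an element of $\Br(Y)/\Br_1(Y)$, then $n\leq10$ and
$K$ is one of $\bbQ(\zeta_3)$, $\bbQ(i)$, $\bbQ(\sqrt{-7})$,
$\bbQ(\sqrt{-2})$, $\bbQ(\sqrt{-11})$.
\end{theorem}

The second produces the obstructions, and is our main concern.

\begin{theorem}[{\cite[Theorem~1.5]{ATN}}]\label{thm:main}
Let $\ell$ be an odd prime with $(K,\ell)\neq(\bbQ(\zeta_3),3)$. For every
$\cA\in\Br(Y)_\ell\setminus\Br(\bbQ)$, the map
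\[\ev_{\cA,\ell}:Y(\bbQ_\ell)\to\Br(\bbQ_\ell)_\ell\]
is onto. In particular, $Y(\bbA_\bbQ)^{\cA}\neq Y(\bbA_\bbQ)$.
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{ATN} first lists the surfaces
that carry such a class, using sextic reciprocity, explicit torsion points
and results from~\cite{IS,Newton,Valloni}. Six pairs $(K,\ell)$ remain, and
each is treated separately. The two with $K=\bbQ(i)$ rest
on~\cite{IS,IScorr}. For the others, the groups of $\ell$-adic points are
worked out with Tate's algorithm and~\cite{Pannekoek}. The pair
$(\bbQ(\zeta_3),5)$ also needs a study of local Galois images, a result of
Harpaz and Skorobogatov~\cite{HS}, and the discriminants of twelve extensions
of $\bbQ_5$ of degree $25$.

Our proof uses none of these steps. The class $\cA$ comes from an isomorphism
$\varphi:E'_\ell\to E_\ell$ that conjugates the action of $\cO_K$, and the
point is to show that $\varphi$ does not match up the Kummer images of
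$E'(\bbQ_\ell)$ and $E(\bbQ_\ell)$. If $\ell=\lambda\bar\lambda$ splits, a
match would embed $E'(\bbQ_\ell)/\lambda$ in $E(\bbQ_\ell)/\bar\lambda$,
although the first group is $\ell$ times as large as the second. If $\ell$ is
inert then, after a quadratic twist if necessary, a match would give two
numbers $s,t\in\bar\bbQ_\ell$ that are moved equally far by a Galois
automorphism, although expanding $s$ in powers of $t$ shows that $s$ moves
less. Neither argument needs to know which surfaces carry a class of order
$\ell$. That question is answered in~\cite[Theorems~1.3 and~1.4]{ATN}
and~\cite[Theorem~1.1]{IS}, which we neither use nor reprove.

\begin{remark}
Several ideas below come from earlier work.
\begin{enumerate}
\item The reduction to a comparison of Kummer images follows~\cite[\S5]{IS}
and~\cite[\S7]{ATN}. Telling Kummer classes apart by the ramification of
their fields is the strategy of~\cite{IScorr}, and the use of a quadratic
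twist to avoid one bad configuration is taken from~\cite[\S7.2]{ATN}.
\item Lemma~\ref{lem:Gn} is a variant of Newton's bound in terms of ring
class fields~\cite[\S2]{Newton}, where commutators with $\cO_K$ also appear.
\item Formula~\eqref{eq:index} is well known, cf.~\cite[Lemma~3.8]{Schaefer}.
Division fields of formal groups are a classical subject, see~\cite{BK}, and
the estimate that ends the proof of Proposition~\ref{prop:inert} is a
standard device of ramification theory, cf.~\cite[Chapter~IV]{Serre}.
\end{enumerate}
For curves with good reduction, Ambrosi, Newton and Pagano~\cite{ANP} study
non-constancy of evaluation maps by prismatic methods. Here additive
reduction at $\ell$ has to be allowed.
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} states the background results on which we rely.
Section~\ref{sec:trans} contains a lemma restricting the orders of
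transcendental classes, followed by the proof of Theorem~\ref{thm:orders};
only the lemma is needed later. Section~\ref{sec:alg} disposes of algebraic
classes, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:surj}.

\subsection*{Notation}
For an endomorphism $\gamma$ of an abelian group $M$, we write $M_\gamma$ for
its kernel and $M/\gamma$ for its cokernel. The absolute Galois group of a
field $k$ is $\Gamma_k$, and a bar over a variety indicates base change to
$\bar\bbQ$. We regard $K$ as a subfield of $\bar\bbQ$, write $\Delta$ for its
discriminant, and put $w=|\cO_K^\times|\in\{2,4,6\}$. Thus the hypothesis on
$\ell$ in Theorem~\ref{thm:main} says that $\ell\nmid w$. An additive map
$\varphi$ between $\cO_K$-modules is \emph{linear} if
$\varphi\gamma=\gamma\varphi$ for all $\gamma\in\cO_K$, and \emph{antilinear}
if $\varphi\gamma=\bar\gamma\varphi$ for all $\gamma\in\cO_K$.

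\section{Preliminaries}\label{sec:prelim}

\subsection{Complex multiplication}
The facts in this subsection can be found in~\cite[Chapter~II]{SilvermanAdv}.
We let $\gamma\in\cO_K$ act on each curve as the endomorphism that multiplies
invariant differentials by $\gamma$. Then
$\sigma\circ\gamma=\sigma(\gamma)\circ\sigma$ on points, for all
$\sigma\in\Gamma_\bbQ$. Because $j(E)\in\bbQ$, the class number of $K$ is
one. So there is an isomorphism $\iota:\bar E'\to\bar E$. It is linear, and
$\Hom(\bar E',\bar E)=\cO_K\,\iota$. The formula
$\sigma\iota\sigma^{-1}=\varepsilon(\sigma)\iota$ defines a character
$\varepsilon:\Gamma_K\to\cO_K^\times$, independent of the choice of $\iota$.

For $N\geq1$, the $\cO_K/N$-modules $E_N$ and $E'_N$ are free of rank one.
Hence $\Hom(\bar E',\bar E)/N$ is the group of all linear maps
$E'_N\to E_N$, and $\Gamma_K$ acts on $E_N$ and $E'_N$ through characters
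$\psi,\psi':\Gamma_K\to(\cO_K/N)^\times$ with $\psi=\varepsilon\psi'$. A
$\Gamma_K$-equivariant homomorphism $\varphi:E'_N\to E_N$ therefore satisfies
\begin{equation}\label{eq:equiv}
\varepsilon(\sigma)\psi'(\sigma)\,\varphi=\varphi\,\psi'(\sigma)
\qquad\text{for all }\sigma\in\Gamma_K.
\end{equation}
The values of a Weber function on $E'_N$ generate the ray class field of $K$
modulo $N$~\cite[Theorem~II.5.6]{SilvermanAdv}. The degree of this field over
$K$ is the index of the image of $\cO_K^\times$ in $(\cO_K/N)^\times$, so
\begin{equation}\label{eq:CM}
\psi'(\Gamma_K)\text{ and the image of }\cO_K^\times
\text{ together generate }(\cO_K/N)^\times.
\end{equation}

\subsection{Brauer classes and evaluation maps}
Let $k$ be a field containing $\bbQ$. The Kummer class
$\chi_P\in\rH^1(k,E_N)$ of $P\in E(k)$ is represented by
$\sigma\mapsto\sigma\tilde P-\tilde P$, where $N\tilde P=P$. As $\tilde P$
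varies, this runs through all cocycles in the class. We use the same notation
on $E'$. The Weil pairing induces a cup product
\begin{equation}\label{eq:cup}
\cup:\rH^1(k,E_N)\times\rH^1(k,E_N)\to\Br(k)_N.
\end{equation}
The next two results hold for arbitrary elliptic curves.

\begin{theorem}[Skorobogatov--Zarhin]\label{thm:SZ}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{SZ1} There is a surjection of $\Gamma_\bbQ$-modules
$\Pic(\bar Y)\to\Hom(\bar E',\bar E)$ whose kernel is a permutation module.
\item\label{SZ2} For every $N\geq1$ there is an injection
\[\Br(Y)_N/\Br_1(Y)_N\hookrightarrow
\Hom_{\Gamma_\bbQ}(E'_N,E_N)\big/(\Hom(\bar E',\bar E)/N)^{\Gamma_\bbQ}.\]
\item\label{SZ3} If $N$ is odd, the class of any
$\varphi\in\Hom_{\Gamma_\bbQ}(E'_N,E_N)$ is the image of an element
$\cB_\varphi\in\Br(Y)_N$ with the following property. If $P\in E(k)$ and
$Q\in E'(k)$ are not $2$-torsion, the value of $\cB_\varphi$ at the image of
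$(P,Q)$ in $Y(k)$ is $\chi_P\cup\varphi_*\chi_Q$.
\end{enumerate}
\end{theorem}

Part~\ref{SZ1} is~\cite[Proposition~1.4(i)]{SZ}, and part~\ref{SZ2}
combines~\cite[Theorem~2.4 and Proposition~3.3]{SZ}. In part~\ref{SZ3}, one
pairs the two multiplication-by-$N$ torsors on $E\times E'$ by means of
$\varphi$ and the Weil pairing. The resulting class is fixed by $-1$ and
descends to $Y$. See~\cite[Lemma~3.1 and the proof of Theorem~2.4]{SZ}, and
the account in~\cite[\S5.1]{IS}.

\begin{theorem}[Tate; see {\cite[Corollary~I.3.4]{Milne}},
{\cite[\S4]{PR}}]\label{thm:Tate}
For $k=\bbQ_\ell$, the subgroup $\{\chi_P\mid P\in E(k)\}\cong E(k)/N$ is its
own orthogonal complement under~\eqref{eq:cup}.
\end{theorem}

\section{Transcendental Brauer groups}\label{sec:trans}

Put $G_n=(\cO_K/n)^\times/(\bbZ/n)^\times$ and $g(n)=|G_n|$. The function $g$
is multiplicative, and $g(p^j)=p^{j-1}g(p)$ for $p$ prime. The group $G_p$ is
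cyclic, of order $p-1$, $p$ or $p+1$ according as $p$ is split, ramified or
inert in $K$.

\begin{lemma}\label{lem:Gn}
Let $\varphi\in\Hom_{\Gamma_\bbQ}(E'_N,E_N)$, and let $n$ be the least
positive integer for which $n\varphi$ is linear. Then $g(n)$ divides $w^2/2$,
and $g(p)$ divides $w$ for each prime $p\mid n$.
\end{lemma}

\begin{proof}
Note that $n\mid N$, and write $\cO_K=\bbZ[\omega]$. If
$\varepsilon(\sigma)=1$, then $\psi'(\sigma)=x+y\omega$ commutes with
$\varphi$ by~\eqref{eq:equiv}. This means that $y\varphi$ commutes with
$\omega$, so $n\mid y$ and $\psi'(\sigma)$ is trivial in $G_n$. The image of
$\psi'(\Gamma_K)$ in $G_n$ therefore has order dividing $w$. The image of
$\cO_K^\times$ has order dividing $w/2$. By~\eqref{eq:CM} these two subgroups
generate $G_n$, which is thus killed by $w$ and of order dividing $w^2/2$.
For $p\mid n$, the cyclic group $G_p$ is a quotient of $G_n$, so
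$g(p)\mid w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
As $\Br(Y)$ is torsion, the given element lifts to $\Br(Y)_N$ for some $N$.
Theorem~\ref{thm:SZ}\ref{SZ2} then supplies a map $\varphi$ to which
Lemma~\ref{lem:Gn} applies, with the same $n$. In particular, the prime
factors of $n$ are at most $w+1$.

If $w=2$, then $g(n)\mid2$. So $n\in\{2,3,4,6\}$ and one of $2,3$ is not
inert. Since the class number is one, some element of $\cO_K\setminus\bbZ$
has norm at most $3$. Hence $|\Delta|\leq12$, that is,
$\Delta\in\{-7,-8,-11\}$.

If $w=4$, then $g(2)=2$ and $g(3)=g(5)=4$, so $g(n)\mid8$ forces
$n\in\{2,3,4,5,6,8,10\}$.

If $w=6$, then $g(2)=g(3)=3$ and $g(5)=g(7)=6$, so $g(n)\mid18$ forces
$n\leq10$ or $n\in\{12,14,15,21\}$. In the last four cases $n=pm$, where
$p\in\{2,3\}$ and $m\in\{4,5,7\}$ are coprime. Write $\zeta=\zeta_3$. The
commutator $\kappa=\zeta\varphi-\varphi\zeta$ is $\Gamma_K$-equivariant and
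has additive order $n$. It is antilinear, because $\zeta^2=-1-\zeta$ gives
$\kappa\zeta=\zeta^2\kappa$. By~\eqref{eq:equiv} and~\eqref{eq:CM}, for each
$u\in(\cO_K/N)^\times$ there is $\eta\in\cO_K^\times$ with
$(\bar u/u)\kappa=\eta\kappa$. Taking $u\equiv1\bmod p$ and
$u\equiv1-\zeta\bmod m$, we get
\[(\eta-1)\,m\kappa=0\qquad\text{and}\qquad
\bigl(\eta-(1+\zeta)\bigr)\,p\kappa=0.\]
The difference of two distinct sixth roots of unity divides $6$, whereas
$p\kappa$ has order $m\nmid6$. So the second equation gives $\eta=1+\zeta$.
The first now gives $m\kappa=0$, a contradiction.
\end{proof}

\section{Algebraic Brauer groups}\label{sec:alg}

A bound on the exponent is all that we need.

\begin{lemma}\label{lem:alg}
The group $\Br_1(Y)/\Br(\bbQ)$ is killed by $2w$.
\end{lemma}

\begin{proof}
The Hochschild--Serre spectral sequence embeds this group in
$\rH^1(\bbQ,\Pic(\bar Y))$. Permutation modules have trivial $\rH^1$, so
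Theorem~\ref{thm:SZ}\ref{SZ1} embeds it further in
$\rH^1(\bbQ,\cO_K\,\iota)$. The subgroup $\ker\varepsilon$ acts trivially on
the lattice $\cO_K\,\iota$, whence $\rH^1(\ker\varepsilon,\cO_K\,\iota)=0$.
Its index in $\Gamma_\bbQ$ divides $2w$, and restriction--corestriction gives
the result.
\end{proof}

\section{Surjective evaluation maps}\label{sec:surj}

From now on, $\ell$ and $\cA$ are as in Theorem~\ref{thm:main}. Fix an
embedding $\bar\bbQ\subset\bar\bbQ_\ell$, and let $v$ be the valuation on
$\bar\bbQ_\ell$ with $v(\ell)=1$ and $v(0)=\infty$. Denote by
\[W\subset\rH^1(\bbQ_\ell,E_\ell)\qquad\text{and}\qquad
W'\subset\rH^1(\bbQ_\ell,E'_\ell)\]
the groups of Kummer classes of points of $E(\bbQ_\ell)$ and
$E'(\bbQ_\ell)$.

\begin{proposition}\label{prop:reduce}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{red1} Either $\ell$ splits in $K$, or $\ell$ is inert and
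$w=\ell+1$.
\item\label{red2} There is an antilinear isomorphism of $\Gamma_\bbQ$-modules
$\varphi:E'_\ell\to E_\ell$ such that $\cA-\cB_\varphi\in\Br(\bbQ)$.
\item\label{red3} If $\varphi_*W'\not\subset W$, then Theorem~\ref{thm:main}
holds for $\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\ell\nmid2w$, Lemma~\ref{lem:alg} gives
$\Br_1(Y)_\ell\subset\Br(\bbQ)$. So the image of $\cA$ under
Theorem~\ref{thm:SZ}\ref{SZ2} is represented by a map $\varphi_0$ that is not
linear. By Lemma~\ref{lem:Gn}, $g(\ell)\mid w$. This rules out
$g(\ell)=\ell$, and allows $g(\ell)=\ell+1\geq4$ only if $w=\ell+1$, which
proves~\ref{red1}.

Now $\theta=\sqrt\Delta$ is a unit of $\cO_K/\ell$ and generates it as a
ring. Conjugation by $\theta$ is an involution of $\Hom(E'_\ell,E_\ell)$
whose eigenspaces are the linear and the antilinear maps. It preserves
$\Gamma_\bbQ$-equivariance, because $\sigma(\theta)=\pm\theta$. Thus
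$\varphi=\frac12(\varphi_0-\theta\varphi_0\theta^{-1})$ is equivariant,
antilinear, and differs from $\varphi_0$ by a linear map. It follows that
$\varphi\neq0$ and $\cA-\cB_\varphi\in\Br_1(Y)_\ell\subset\Br(\bbQ)$. The
kernel of $\varphi$ is stable under $\cO_K$ and $\Gamma_\bbQ$. But $E'_\ell$
has either no proper non-zero $\cO_K$-submodules, or two that are exchanged
by complex conjugation. So $\varphi$ is injective, which proves~\ref{red2}.

If $\varphi_*\chi_Q\notin W$ for some $Q\in E'(\bbQ_\ell)$, then the
homomorphism $P\mapsto\chi_P\cup\varphi_*\chi_Q$ is non-zero by
Theorem~\ref{thm:Tate}. It therefore maps $E(\bbQ_\ell)$ onto
$\Br(\bbQ_\ell)_\ell\cong\bbZ/\ell$. Each Kummer class comes from infinitely
many points, so $2$-torsion points can be avoided. By
Theorem~\ref{thm:SZ}\ref{SZ3}, $\ev_{\cA,\ell}$ is onto. Finally, $Y$ has a
rational point on the exceptional line above the origin. Changing its
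$\ell$-adic component to a point where $\cA$ takes another value gives an
adelic point outside $Y(\bbA_\bbQ)^\cA$.
\end{proof}

\subsection{The case where $\ell$ splits in $K$}
Here $K\subset\bbQ_\ell$, and $\ell=\lambda\bar\lambda$ for some
$\lambda\in\cO_K$ with $v(\lambda)=1$ and $v(\bar\lambda)=0$.

\begin{proposition}\label{prop:split}
If $\ell$ splits in $K$, then $\varphi_*W'\not\subset W$ for every antilinear
isomorphism of $\Gamma_{\bbQ_\ell}$-modules $\varphi:E'_\ell\to E_\ell$.
\end{proposition}

\begin{proof}
The formal logarithm shows that $E(\bbQ_\ell)$ has an $\cO_K$-submodule of
finite index isomorphic to $\bbZ_\ell$, with $\cO_K\subset\bbZ_\ell$ acting
by multiplication. By the snake lemma, the ratio $|M/\gamma|/|M_\gamma|$ is
unchanged when $M$ is replaced by a submodule of finite index. Hence
\begin{equation}\label{eq:index}
|E(\bbQ_\ell)/\gamma|=\ell^{v(\gamma)}\,|E(\bbQ_\ell)_\gamma|
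\qquad\text{for }0\neq\gamma\in\cO_K,
\end{equation}
and likewise for $E'$. If $\gamma\mid\ell$, the left side
of~\eqref{eq:index} equals $|W/\gamma|=|W_\gamma|$. Since $\varphi$ restricts
to a bijection $E'(\bbQ_\ell)_\lambda\to E(\bbQ_\ell)_{\bar\lambda}$, we
obtain
\[|W'_\lambda|=\ell\,|E'(\bbQ_\ell)_\lambda|
=\ell\,|E(\bbQ_\ell)_{\bar\lambda}|=\ell\,|W_{\bar\lambda}|.\]
If the injective antilinear map $\varphi_*$ took $W'$ into $W$, it would take
$W'_\lambda$ into the smaller group $W_{\bar\lambda}$.
\end{proof}

\subsection{The case where $\ell$ is inert in $K$}
By Proposition~\ref{prop:reduce}\ref{red1}, $w=\ell+1$. Thus $E=E^a$ and
$E'=E^b$ for some $a,b\in\bbQ^\times$, which matter only modulo $w$th powers,
where
\[E^c:\ \begin{cases}
y^2=x^3+cx&\text{if }(K,\ell)=(\bbQ(i),3),\\
y^2=x^3+c&\text{if }(K,\ell)=(\bbQ(\zeta_3),5).
\end{cases}\]
In both cases, $(x,y)\mapsto(x/\rho^2,y/\rho^3)$ is an isomorphism
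$E^c\to E^{c/\rho^w}$. Antilinearity enters only through the following lemma.

\begin{lemma}\label{lem:differ}
We have $v(a)\not\equiv v(b)\pmod w$.
\end{lemma}

\begin{proof}
Otherwise $E$ and $E'$ become isomorphic over an unramified extension of
$\bbQ_\ell$, so $\varepsilon$ is trivial on the inertia group
$I\subset\Gamma_K$ at $\ell$. Applied to the antilinear isomorphism
$\varphi$, equation~\eqref{eq:equiv} gives
$\psi'(\sigma)=\overline{\psi'(\sigma)}$ for $\sigma\in I$. So $I$ acts on
$E'_\ell$ by scalars in $\bbF_\ell^\times$, whose determinants are squares.
This is absurd: by the Weil pairing the determinant is the cyclotomic
character, which maps $I$ onto $\bbF_\ell^\times$.
\end{proof}

Choose $\alpha,\beta\in\bar\bbQ_\ell$ with $\alpha^w=a$ and $\beta^w=b$, and
put
\[F=\bbQ_\ell(\mu_w,\alpha,\beta),\qquad q=\ell^2,\qquad r=\frac1{q-1}.\]
The degree of $F/\bbQ_\ell$ divides $2w^2$, so the elements of $v(F^\times)$
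have denominators prime to $\ell$. Over $F$, we use $\alpha$ and $\beta$ to
identify $E^a$ and $E^b$ with $C=E^1$. The curve $C$ has good reduction with
$\ell+1$ points over $\bbF_\ell$, so its reduction is supersingular.

Call a $\bar\bbQ_\ell$-point of $E^a$ or $E^b$ \emph{small} if its image on
$C$ reduces to the origin. For a small point $R$, let $z(R)$ be the usual
parameter of its image in the formal group of $C$
(see~\cite[Chapters~IV and~VII]{Silverman}), and put $\nu(R)=v(z(R))>0$.
Explicitly,
\begin{equation}\label{eq:z}
z=-\alpha x/y\ \text{ on }E^a,\qquad z=-\beta x/y\ \text{ on }E^b,
\end{equation}
and $z=0$ at the origin. On the small points of either curve, $z$ is
injective and commutes with $\Gamma_F$.

\begin{lemma}\label{lem:formal}
Let $R$ and $S$ be $\bar\bbQ_\ell$-points of one of the curves $E^a$, $E^b$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{f1} The point $mR$ is small for some $m\equiv1\pmod\ell$. If
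$\ell R$ is small, so is $R$.
\item\label{f2} If $R$ is small, then $\nu(\ell R)=q\,\nu(R)$ as soon as
either side is at most $1$.
\item\label{f3} If $R$ and $S$ are small and $R-S$ has order $\ell$, then
$v(z(R)-z(S))=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of a supersingular curve over $\bar\bbF_\ell$ has finite order
prime to $\ell$, which gives~\ref{f1}. The formal group of $C$ has height
two, so
\[[\ell](Z)=\ell Z\,U_1(Z)+Z^q\,U_2(Z)\qquad
\text{with }U_1,U_2\in\bbZ_\ell[[Z]]^\times.\]
At $Z=z(R)$ the two terms have valuations $1+\nu(R)>1$ and $q\,\nu(R)$, which
gives~\ref{f2}. At a point of order $\ell$ the terms cancel, so such a point
has $\nu=r$. Lastly, the power series for subtraction in the formal group
vanishes on the diagonal and has linear part $Z_1-Z_2$, so it is $Z_1-Z_2$
times a unit. Hence $v(z(R)-z(S))=\nu(R-S)$, and~\ref{f3} follows.
\end{proof}

\begin{proposition}\label{prop:inert}
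Assume that $1\leq v(b)<v(a)\leq w$ and $v(b)\neq\ell$. Then
$\varphi_*W'\not\subset W$ for every isomorphism of
$\Gamma_{\bbQ_\ell}$-modules $\varphi:E^b_\ell\to E^a_\ell$.
\end{proposition}

\begin{proof}
Let $Q=(1,\sqrt{1+b})\in E^b(\bbQ_\ell)$. Its image on $C$ has the
non-integral $x$-coordinate $\beta^{-2}$, so $Q$ is small, and
$\nu(Q)=v(b)/w<1$ by~\eqref{eq:z}. Suppose that $\varphi_*\chi_Q=\chi_P$ with
$P\in E^a(\bbQ_\ell)$. By Lemma~\ref{lem:formal}\ref{f1} we may take $P$ to
be small. By~\eqref{eq:z}, $\nu(P)$ is either infinite or a positive element
of $v(a)/w+\bbZ$. Therefore
\begin{equation}\label{eq:PQ}
\nu(P)\geq v(a)/w>\nu(Q).
\end{equation}
Choose $\tilde P$ and $\tilde Q$ with $\ell\tilde P=P$ and $\ell\tilde Q=Q$
in such a way that
\begin{equation}\label{eq:cocycle}
\sigma\tilde P-\tilde P=\varphi(\sigma\tilde Q-\tilde Q)
\qquad\text{for all }\sigma\in\Gamma_{\bbQ_\ell}.
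\end{equation}
Both points are small. Put $s=z(\tilde P)$ and $t=z(\tilde Q)$. By
Lemma~\ref{lem:formal}\ref{f2},
\[v(t)=\frac{v(b)}{wq}\qquad\text{and}\qquad v(s)>v(t),\]
since $v(s)\leq v(t)$ would give $\nu(P)=q\,v(s)\leq\nu(Q)$, contrary
to~\eqref{eq:PQ}.

An element of $\Gamma_F$ that fixes $t$ fixes $\tilde Q$, and hence
$\tilde P$ by~\eqref{eq:cocycle}. So $s\in F(t)$. The conjugates of
$\tilde Q$ lie in $\tilde Q+E^b_\ell$, so $[F(t):F]\leq q$, and we can write
\[s=\sum_{j=0}^{q-1}c_jt^j\qquad\text{with }c_j\in F.\]
Since $\ell\nmid v(b)$, the numbers $jv(t)$ with $0\leq j<q$ are distinct
modulo $v(F^\times)$. In particular $t\notin F$. Moreover, the non-zero terms
of the sum have distinct valuations, so $v(c_jt^j)\geq v(s)$ for every $j$.

Take $\sigma\in\Gamma_F$ with $\sigma t\neq t$. Then
$\sigma\tilde Q-\tilde Q$ has order $\ell$, and by~\eqref{eq:cocycle} so does
$\sigma\tilde P-\tilde P$. Lemma~\ref{lem:formal}\ref{f3} yields
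\[v(\sigma t-t)=v(\sigma s-s)=r.\]
On the other hand, $v((\sigma t)^j-t^j)\geq r+(j-1)v(t)$ for $j\geq1$, as one
sees by factoring out $\sigma t-t$. Consequently
\[v(\sigma s-s)\geq\min_{1\leq j<q}\bigl(v(c_jt^j)+r-v(t)\bigr)
\geq r+v(s)-v(t)>r.\]
This contradiction shows that $\varphi_*\chi_Q\notin W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell$ splits in $K$, combine Propositions~\ref{prop:reduce}
and~\ref{prop:split}. Otherwise $\ell$ is inert and $Y=\Kum(E^a\times E^b)$
as above. We may scale $a$ and $b$ by $w$th powers and exchange them, so by
Lemma~\ref{lem:differ} we can arrange that $1\leq v(b)<v(a)\leq w$.

If $v(b)=\ell$, then $v(a)=w$. In this case divide both $a$ and $b$ by
$\ell^{w/2}$, which makes $v(b)=w/2-1\geq1$ and $v(a)=w/2$. This twists both
curves by the same quadratic character. It does not change $Y$, because the
twisting isomorphism of abelian surfaces differs from its conjugate by $-1$.

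We now have a presentation $Y=\Kum(E^a\times E^b)$ that satisfies the
hypotheses of Proposition~\ref{prop:inert}. Let $\varphi$ be the isomorphism
given by Proposition~\ref{prop:reduce}\ref{red2} for this presentation. Then
$\varphi_*W'\not\subset W$, and Proposition~\ref{prop:reduce}\ref{red3}
finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATN} M.~Alaa Tawfik and R.~Newton, \emph{Transcendental
Brauer--Manin obstructions on singular K3 surfaces}, arXiv:2311.00650.

\bibitem{ANP} E.~Ambrosi, R.~Newton and M.~Pagano, \emph{Wild Brauer classes
via prismatic cohomology}, arXiv:2509.22025.

\bibitem{BK} M.~I. Bashmakov and A.~N. Kirillov, \emph{Lutz filtration of
formal groups}, Math. USSR-Izv. \textbf{9} (1975), 1155--1167.

\bibitem{HS} Y.~Harpaz and A.~N. Skorobogatov, \emph{Hasse principle for
Kummer varieties}, Algebra Number Theory \textbf{10} (2016), 813--841.

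\bibitem{IS} E.~Ieronymou and A.~N. Skorobogatov, \emph{Odd order
Brauer--Manin obstruction on diagonal quartic surfaces}, Adv. Math.
\textbf{270} (2015), 181--205.

\bibitem{IScorr} E.~Ieronymou and A.~N. Skorobogatov, \emph{Corrigendum to
``Odd order Brauer--Manin obstruction on diagonal quartic surfaces''}, Adv.
Math. \textbf{307} (2017), 1372--1377.

\bibitem{Manin} Yu.~I. Manin, \emph{Le groupe de Brauer--Grothendieck en
g\'eom\'etrie diophantienne}, Actes du Congr\`es International des
Math\'ematiciens (Nice, 1970), Tome~1, Gauthier-Villars, 1971, 401--411.

\bibitem{Milne} J.~S. Milne, \emph{Arithmetic duality theorems}, 2nd ed.,
BookSurge, 2006.

\bibitem{Newton} R.~Newton, \emph{Transcendental Brauer groups of products of
CM elliptic curves}, J. Lond. Math. Soc. (2) \textbf{93} (2016), 397--419.

\bibitem{Pannekoek} R.~Pannekoek, \emph{On $p$-torsion of $p$-adic elliptic
curves with additive reduction}, arXiv:1211.5833.

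\bibitem{PR} B.~Poonen and E.~Rains, \emph{Random maximal isotropic subspaces
and Selmer groups}, J. Amer. Math. Soc. \textbf{25} (2012), 245--269.

\bibitem{Schaefer} E.~F. Schaefer, \emph{Class groups and Selmer groups},
J. Number Theory \textbf{56} (1996), 79--114.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Graduate Texts in
Mathematics 67, Springer, 1979.

\bibitem{Silverman} J.~H. Silverman, \emph{The arithmetic of elliptic
curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{SilvermanAdv} J.~H. Silverman, \emph{Advanced topics in the
arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer,
1994.

\bibitem{SZ} A.~N. Skorobogatov and Yu.~G. Zarhin, \emph{The Brauer group of
Kummer surfaces and torsion of elliptic curves}, J. Reine Angew. Math.
\textbf{666} (2012), 115--140.

\bibitem{Valloni} D.~Valloni, \emph{Complex multiplication and Brauer groups
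of K3 surfaces}, Adv. Math. \textbf{385} (2021), 107772.

\end{thebibliography}

\end{document}
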